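\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\xvec}{\vec{x}}
\newcommand{\bfd}{\boldsymbol{d}}
\newcommand{\lfin}{\leq_c^{<\omega}}
\newcommand{\Ethree}{E^{ce}_3}
\newcommand{\Eset}{E^{ce}_{\mathrm{set}}}

\begin{document}

\title{A short proof of finitary completeness\\ for equality of c.e.\ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller and Ng proved that equality of $\emptyset^{(n)}$-c.e.\ sets is
complete under finitary reducibility among the $\Pi^0_{n+2}$ equivalence
relations on $\omega$. We give a proof, for an arbitrary oracle, in which
the reduction is defined by one formula and verified in a few lines, with
no stage construction. The same idea characterizes the finitarily complete
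relations at each level of the arithmetical hierarchy, and yields their
$\Pi^0_4$-completeness theorem for $\Ethree$ as well.
\end{abstract}

\section{Introduction}
\label{sec:intro}

One classification problem is no harder than another if its instances can
be translated into instances of the other, in a way that preserves both
equivalence and inequivalence. For equivalence relations $E$ and $F$ on
$\omega$, the usual formalization is \emph{computable reducibility}:
$E\leq_c F$ if some computable $g$ satisfies $x\,E\,y\iff g(x)\,F\,g(y)$
for all $x$ and $y$. This notion has been studied in
\cite{BS83,GG01,CHM12}, among many other places, and is an effective
counterpart of the Borel reducibility of \cite{FS89}.

Ianovski, Miller, Ng and Nies \cite[Thm.\ 3.7 \& Cor.\ 3.8]{IMNN14} showed
that the $\Pi^0_{n+2}$ equivalence relations have no complete member under
$\leq_c$. Miller and Ng \cite{MN16} then found that completeness returns
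when the translation need only handle finitely many instances at a time.

\begin{defn}[Miller and Ng]
\label{defn:finitary}
A \emph{finitary reduction} from $E$ to $F$ is a total computable function
sending each finite tuple $(x_0,\ldots,x_{k-1})$ to a tuple
$(y_0,\ldots,y_{k-1})$ such that
$$ x_i\,E\,x_j\iff y_i\,F\,y_j\qquad\text{for all }i,j<k.$$
If one exists, we write $E\lfin F$. A \emph{$k$-ary reduction} is such a
function defined on the tuples of one length $k$. A member of a class of
equivalence relations is \emph{finitarily complete} in that class if every
member has a finitary reduction to it.
\end{defn}

The main theorem of \cite{MN16} says that, for every $n$, equality of
$\emptyset^{(n)}$-c.e.\ sets is finitarily complete among $\Pi^0_{n+2}$
equivalence relations. More generally, equality of $X$-c.e.\ sets is
finitarily complete among $\Pi^X_2$ equivalence relations, by reductions
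which do not consult $X$. These are Theorem 3.4 and Corollaries 3.6 and
3.7 there. (We use the numbering of the arXiv version.)

The proof in \cite{MN16} enumerates a set for each $x_i$, with one column
for each pair of entries of the tuple. The difficulty is that a column
meant to separate $x_0$ from $x_1$ must also be defined for all the other
entries, consistently with $E$. Miller and Ng repeatedly pad columns to
match one another as the approximation to $E$ changes. They then trace
chains of these actions to show that unwanted infinite growth would
contradict transitivity. We instead use one column for every way of
dividing the tuple into two sides. If a division puts equivalent entries
on opposite sides, its column fills up in all the sets, and so does no
harm. The columns never interact.

The closest precedent is in \cite{MN16} itself. The proof of Theorem 3.3
there, which reduces the particular relation $\Eset$ to $\Ethree$, assigns
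columns to partitions of the tuple together with further data, and uses
markers to make the columns of incorrect partitions cofinite. The idea of
letting wrong guesses erase themselves is thus due to Miller and Ng. Our
observation is that two-sided divisions suffice, and that for these the
idea needs no construction and applies to an arbitrary relation.
Describing a class by the invariant sets which contain it is also a
classical device, familiar from smooth Borel equivalence relations.
Related representations of $\Pi^0_1$ equivalence relations and preorders
appear in \cite[Prop.\ 3.1]{IMNN14} and \cite{CDSS12}. Finally, Ho,
Jackson, Lempp, Miller and Schweber \cite{HJLMS25} study completeness for
finitary and countable reductions on Cantor and Baire space. We have seen
only the abstract and opening lines of that article, so we cannot rule out
an overlap in method.

Section \ref{sec:background} fixes notation and recalls the textbook facts
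we need. Section \ref{sec:main} proves the theorem. Section
\ref{sec:further}, which is not needed for that proof, extracts a general
criterion from it, and Section \ref{sec:questions} poses a question.

\section{Background in Computability}
\label{sec:background}

We identify $k$ with $\{0,\ldots,k-1\}$, and we code tuples and finite sets
by natural numbers in the canonical way. The $e$-th $X$-c.e.\ set is
$W_e^X$, and
$$ i\;E^X_=\;j\iff W_i^X=W_j^X.$$
A predicate is $\Pi^X_2$ if it can be written as $\forall t\,Q$ with $Q$
c.e.\ in $X$. In particular, $E^X_=$ is $\Pi^X_2$. By Post's Theorem, the
$\Pi^0_{n+2}$ predicates are the $\Pi^X_2$ predicates for
$X=\emptyset^{(n)}$. We use two further facts, both found in
\cite[Chs.\ III--IV]{S87}.

\begin{itemize}
\item \emph{Bounded quantifiers.} Each class $\Sigma^X_n$ and $\Pi^X_n$ is
closed under bounded quantification. The case needed for the main theorem
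is the equivalence, for finite $D$,
$$ (\exists p\in D)\,\forall u\,R(p,u)\iff
\forall t\,(\exists p\in D)\,(\forall u\leq t)\,R(p,u).$$
(If the left side fails, choose $t$ above a counterexample $u$ for each
$p\in D$.) When $R$ is $X$-c.e., so is the predicate following $\forall t$.

\item \emph{The $s$-$m$-$n$ Theorem.} If $V\subseteq\omega^2$ is $X$-c.e.,
then there is a total function $g$, computable without an oracle, with
$W^X_{g(a)}=\{m:(a,m)\in V\}$ for all $a$.
\end{itemize}

\section{Completeness under Finitary Reducibility}
\label{sec:main}

\begin{thm}[Miller and Ng]
\label{thm:main}
For every $X\subseteq\omega$, the relation $E^X_=$ is finitarily complete
among $\Pi^X_2$ equivalence relations.
\end{thm}

\begin{proof}
Let $E$ be a $\Pi^X_2$ equivalence relation. For
$\xvec=(x_0,\ldots,x_{k-1})$ and $S\subseteq k$, say that $S$ \emph{splits}
$\xvec$ if $x_a\,E\,x_b$ for some $a\in S$ and $b\in k\setminus S$. The
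quantifiers on $a$ and $b$ are bounded, so this is a $\Pi^X_2$ predicate of
$(\xvec,S)$. Fix an $X$-c.e.\ predicate $Q$ with
$$ S\text{ splits }\xvec\iff\forall t\;Q(\xvec,S,t).$$
For $i<k$, put
$$ A_i=\{\la t,S\ra:\ S\subseteq k\ \text{ and }\
[\,i\in S\text{ or }Q(\xvec,S,t)\,]\}.$$
These sets are $X$-c.e.\ uniformly in $\xvec$ and $i$, so the $s$-$m$-$n$
Theorem computes from $\xvec$, without an oracle, indices $y_i$ with
$W^X_{y_i}=A_i$. The definition shows that
$$ \la t,S\ra\in A_i\setminus A_j\iff
i\in S\subseteq k,\ \ j\notin S,\ \text{ and }\ \neg Q(\xvec,S,t).$$

If $x_i\,E\,x_j$, then every $S$ containing $i$ but not $j$ splits $\xvec$,
so $A_i\setminus A_j$ is empty. By symmetry, $A_i=A_j$.

Otherwise, the set $S=\{a<k:x_a\,E\,x_i\}$ contains $i$ but not $j$, and
does not split $\xvec$. So $Q(\xvec,S,t)$ fails for some $t$, and
$A_i\neq A_j$.
\end{proof}

Taking $X=\emptyset^{(n)}$ gives the arithmetical form of the theorem.

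\begin{cor}
\label{cor:arithmetical}
For every $n\geq0$, equality of $\emptyset^{(n)}$-c.e.\ sets is finitarily
complete among $\Pi^0_{n+2}$ equivalence relations.\qed
\end{cor}

The restriction to finite tuples cannot be dropped, even at the price of
an oracle. This is \cite[Cor.\ 3.9]{MN16}, which is derived there from
\cite{IMNN14}. A relation with two classes already witnesses it.

\begin{cor}
\label{cor:oracle}
For each Turing degree $\bfd$, there are equivalence relations $E\lfin F$
for which no $\bfd$-computable $g$ satisfies
$x\,E\,y\iff g(x)\,F\,g(y)$ for all $x$ and $y$.
\end{cor}

\begin{proof}
Take $D\in\bfd$ and $Y=D'\oplus\overline{D'}$, so that $Y$ is $\Delta^D_2$
and neither $Y$ nor $\overline{Y}$ is $D$-c.e. Let $E$ have the two classes
$Y$ and $\overline{Y}$, and let $F=E^D_=$. Then $E\lfin F$ by Theorem
\ref{thm:main}. If $g$ were as described, $W^D_{g(x)}$ would take one value
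on $Y$ and a different value on $\overline{Y}$. For $m$ in exactly one of
these two values, the $D$-c.e.\ set $\{x:m\in W^D_{g(x)}\}$ would be $Y$ or
$\overline{Y}$, a contradiction.
\end{proof}

\section{Further Results on Finitary Completeness}
\label{sec:further}

\subsection{A general criterion}

The proof above used only two features of $E^X_=$: one instance of it can
express any $\Pi^X_2$ condition, and finitely many instances can be
combined into one. These features characterize finitary completeness.
Write $F\times F$ for the relation which holds between $\la u,v\ra$ and
$\la u',v'\ra$ just when $u\,F\,u'$ and $v\,F\,v'$.

\begin{thm}
\label{thm:criterion}
Let $\Gamma$ be $\Sigma^X_n$ or $\Pi^X_n$, with $n\geq1$. An equivalence
relation $F$ in $\Gamma$ is finitarily complete among those in $\Gamma$ if
and only if
\begin{enumerate}
\item[\rm(i)] as a set of pairs, $F$ is $\Gamma$-complete under
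$m$-reducibility; and
\item[\rm(ii)] $F\times F\lfin F$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $F$ is finitarily complete. Then (ii) holds because
$F\times F$ is in $\Gamma$. For (i), given $Y\in\Gamma$, consider the
equivalence relation whose only nonsingleton classes are $\{2a,2a+1\}$ for
$a\in Y$. It lies in $\Gamma$, and applying its finitary reduction to the
pairs $(2a,2a+1)$ gives $Y\leq_m F$.

Conversely, assume (i) and (ii), and let $E$ be an equivalence relation in
$\Gamma$. Splitting, defined as before, is a $\Gamma$ predicate. By (i), we
can compute from $\xvec$ and $S\subseteq k$ two numbers $u_S$ and $v_S$
with $u_S\,F\,v_S$ iff $S$ splits $\xvec$. Let $y^S_i$ be $u_S$ if $i\in S$,
and $v_S$ if not. Then
$$ x_i\,E\,x_j\iff(\forall S\subseteq k)\;\;y^S_i\,F\,y^S_j.$$
Indeed, if $x_i\,E\,x_j$, then for each $S$ either $y^S_i=y^S_j$ or $S$
splits $\xvec$. Otherwise the right side fails at $S=\{a<k:x_a\,E\,x_i\}$.

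By (ii), any two $k$-tuples $\vec y$ and $\vec z$ can be effectively merged
into a $k$-tuple $\vec w$ with $w_i\,F\,w_j$ iff both $y_i\,F\,y_j$ and
$z_i\,F\,z_j$. Merging the $2^k$ tuples $\vec y^{\,S}$ one after another
gives the output of a finitary reduction from $E$ to $F$.
\end{proof}

\subsection{$\Pi^0_4$ equivalence relations}

Let $A^{[m]}=\{x:\la x,m\ra\in A\}$ be the $m$-th column of $A$. Following
\cite{CHM12}, define
\begin{align*}
i\;\Ethree\;j&\iff\forall m\;[\,W_i^{[m]}\,\triangle\,W_j^{[m]}
\text{ is finite}\,],\\
i\;\Eset\;j&\iff\{W_i^{[m]}:m\in\omega\}=\{W_j^{[m]}:m\in\omega\}.
\end{align*}
Counting quantifiers shows that both relations are $\Pi^0_4$. The criterion
now gives Theorem 3.3 and Corollary 3.8 of \cite{MN16} together.

\begin{cor}[Miller and Ng]
\label{cor:E3}
$\Ethree$ is finitarily complete among $\Pi^0_4$ equivalence relations. In
particular, $\Eset\lfin\Ethree$.
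\end{cor}

\begin{proof}
Interleaving the columns of two c.e.\ sets gives
$\Ethree\times\Ethree\leq_c\Ethree$, so (ii) holds. For (i), write a given
$\Pi^0_4$ set as $Y=\{a:\forall t\,R(a,t)\}$ with $R\in\Sigma^0_3$. The set
of indices of cofinite c.e.\ sets is $\Sigma^0_3$-complete under
$m$-reducibility \cite[Ch.\ IV]{S87}. Hence there is a computable $h$ such
that $W_{h(a)}^{[t]}$ is cofinite iff $R(a,t)$. Fixing $z$ with
$W_z=\omega$, we have $a\in Y$ iff $h(a)\;\Ethree\;z$.
\end{proof}

\section{Questions}
\label{sec:questions}

Miller and Ng suggest determining which isomorphism problems for computable
structures are finitarily complete. Once such a problem is known to be
complete as a set at its arithmetical level, Theorem \ref{thm:criterion}
leaves only the question of whether $F\times F\lfin F$. The proof of that
theorem never changes the length of the tuple, so the same criterion holds
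for $k$-ary reductions, for each fixed $k\geq2$. It is shown in
\cite{MN16} that isomorphism of computable algebraically closed fields of
characteristic $0$ is $\Pi^0_3$-complete for ternary reductions but not for
$4$-ary ones. Is there a natural isomorphism problem $F$ for which a
reduction from $F\times F$ to $F$ first fails to exist at some arity
greater than $4$?

\end{document}
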